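# Global stability of the uniform superfluid in a polarized two-dimensional Fermi gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the superfluid restored by Rashba spin-orbit (SO) coupling in a polarized two-dimensional (2D) Fermi gas is the unique zero-temperature ground state of mean-field theory among all periodic pairing fields. The proof applies once the band splitting at the Fermi level is large compared with the bare pairing gap. It excludes Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) states, periodic vortex textures and phase separation, and it bounds the energy cost of any departure from the uniform state. The bound holds uniformly across the topological transition. When the SO energy lies well above the two-body binding energy and below the chemical potential, it holds at every Zeeman field.

---

A Zeeman field acts against singlet pairing, and a Fermi gas can respond by becoming normal, by separating into phases, or by modulating its order parameter in space [1]. Rashba SO coupling opens another route, since it allows pairs to form within a single band. In 2D this leads to a topological superfluid whose vortices bind Majorana modes [2]. Zhang, Chan and Duan [3] minimized the mean-field energy of this system numerically over constant order parameters. They found that SO coupling restores superfluidity above the usual critical field, giving either the topological phase or a spin-dependent mixture of $p_x\pm ip_y$ pairing.

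Related phase diagrams were obtained in Ref. [4]. He and Huang [5] studied Gaussian fluctuations of the uniform state and found the topological transition to be of third order. Modulated competitors have been examined with a plane-wave ansatz and by numerical calculations in a trap, which indicate that SO coupling suppresses them [6]. These methods test particular competitors and cannot identify the global minimum. Translation invariance of the minimizer has been proved for spin-balanced BCS models [7]. The rigorous results for imbalanced models, including the recent proof of a first-order transition, assume it from the start [8]. To our knowledge, the uniform state has not been proved to be the ground state of this system in any range of nonzero Zeeman fields.

In this paper, we prove this throughout the weak-coupling regime specified below. The difficulty is that the field blocks pairing between the two bands, which spoils the convexity arguments available for a balanced gas. We eliminate the interband pairing by a gauge-covariant transformation that depends on the competing field itself. What remains at each Fermi surface has the structure of a BCS problem without a field. Its stiffness outweighs the cost of the elimination, however large or rapidly varying the competitor is.

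We use the model of Ref. [3] with $\hbar=m=1$. After a spin rotation, its Bogoliubov-de Gennes Hamiltonian is

$$
H[\Delta]=H_0+\hat\Delta,\qquad H_0=(\xi+\alpha\,\mathbf k\cdot\boldsymbol\sigma)\tau_z+h\sigma_z,\qquad \hat\Delta=\Delta(\mathbf x)\tau_++\Delta^*(\mathbf x)\tau_- .\tag{1}
$$

Here $\xi=\epsilon-\mu$, $\epsilon=k^2/2$, $\alpha>0$ and $h\ge0$. The matrices $\tau$ act in Nambu space, with $\tau_\pm=(\tau_x\pm i\tau_y)/2$. The field $\Delta(\mathbf x)=\sum_q\Delta_qe^{i\mathbf q\cdot\mathbf x}$ is any smooth complex function that is periodic on some lattice, with cells of any size.

We write $\langle\cdot\rangle$ for the spatial average, $\mathrm{Tr}$ for the trace per unit area, and $\int_k=\int d^2k/(2\pi)^2$. The norm $\|\cdot\|$ is the root mean square for functions and the Hilbert-Schmidt norm per unit area for operators. The contact attraction is fixed by the two-body binding energy $E_b$. Measured from the normal state, the renormalized thermodynamic potential is

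$$
\Omega[\Delta]=-\int_0^\infty\frac{d\omega}{4\pi}\left\{\Phi_\omega[\Delta]-\int_k\frac{4\langle|\Delta|^2\rangle}{\omega^2+(\epsilon+E_b/2)^2}\right\},\qquad 
\Phi_\omega[\Delta]=\ln\left|\det\frac{\omega+iH[\Delta]}{\omega+iH_0}\right|^2 .\tag{2}
$$

We call an operator even or odd if it commutes or anticommutes with $\tau_z$, and odd parts are given zero trace. Determinants are taken per unit area and have the form $\det(1+X)$, with $X$ Hilbert-Schmidt and its even part of trace class. They are defined as $\det_2(1+X)e^{\mathrm{Tr}X}$ and are multiplicative [9].

For a constant field with $|\Delta|^2=s$, Eq. (2) is the potential minimized in Refs. [3–5], and

$$
\Phi_\omega'(s)=4\int_k\frac{\omega^2+s+\xi^2+\alpha^2k^2-h^2}{(\omega^2+E_+^2)(\omega^2+E_-^2)} ,\tag{3}
$$

where $E_\pm^2=\xi^2+r^2+s\pm2\sqrt{\xi^2r^2+h^2s}$ and $r=\sqrt{h^2+\alpha^2k^2}$.

To state our result, we define

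$$
E_F=\mu+h,\qquad \rho=h+\alpha\sqrt{E_F},\qquad \theta=\frac{\alpha\sqrt{E_F}}{\rho},\qquad \Lambda=\ln\frac{\rho^2}{E_bE_F}.\tag{4}
$$

Up to constants, $\rho$ is the band splitting at the Fermi level, $\theta$ is the relative strength of intraband pairing, and $\sqrt{E_bE_F}$ is the bare gap.

**Theorem.** *For each $\delta\in(0,1]$ there are constants $\Lambda_\delta$ and $c_\delta>0$ with the following property. If*

$$
E_F\ge\delta\,(h+\alpha^2)\qquad\text{and}\qquad\Lambda\ge\Lambda_\delta ,\tag{5}
$$

*then the gap equation has a solution $\Delta_0>0$ such that every smooth periodic $\Delta(\mathbf x)$ obeys*

$$
\Omega[\Delta]-\Omega[\Delta_0]\ \ge\ c_\delta\,\theta^2\left\{\left\langle(|\Delta|-\Delta_0)^2\right\rangle+\sum_q\min\!\left(\frac{E_Fq^2}{E_g^2},1\right)|\Delta_q|^2\right\},\tag{6}
$$

*where $E_g=\theta\Delta_0$. Moreover, $\theta^2\ln(\rho/E_g)/\Lambda$ lies between two positive constants that depend only on $\delta$.*

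The constant $\Delta_0$ is therefore the only minimizer, up to a global phase. Every point with $\mu+h>0$ satisfies the first condition for some $\delta$. The constants do not deteriorate as $\alpha\to0$, as $h\to0$, or where the inner Fermi surface disappears.

In the proof we set $E_F=1$, so that $\rho=h+\alpha$ and $\theta=\alpha/\rho$. The signs $\lesssim$, $\asymp$, $O(\cdot)$ and the letters $c$, $C$ involve constants that depend only on $\delta$. In particular $h,\alpha,|\mu|\lesssim1$.

We start with the normal-state bands. For $j=\pm$, put

$$
\xi_j=\xi+jr,\qquad P_j=\tfrac12\left[1+j(\alpha\,\mathbf k\cdot\boldsymbol\sigma+h\sigma_z\tau_z)/r\right],\qquad\theta_k=\alpha k/r ,
$$

so that $H_0=\sum_j\xi_jP_j\tau_z$. We have $|\xi|+r\asymp|\xi|+\rho$, because $r\gtrsim\rho$ for $k\ge1/2$, $|\xi|+r\ge7/8$ for $k\le1/2$, and $r\le\rho(1+k)$. Let shell $j$ be the set $|\xi_j|\le\kappa\rho$, with $\kappa$ a small constant. The following facts hold on each shell and on a slightly larger set.

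(i) We have $k\lesssim1$, $r\asymp\rho$ and $|\xi_{-j}|\asymp\rho$. Hence the shells are a distance $\gtrsim\rho$ apart, the derivatives of $P_j$ are $O(\theta)$, and $\theta_k^2\asymp\theta^2\epsilon$.

(ii) We have $d\xi_j/d\epsilon\asymp1$. For $j=+$ this is immediate. For $j=-$ it follows from convexity in $\epsilon$ and $\xi_-(0)=-1$.

(iii) The shell $j=-$ is always present and has $\epsilon\ge1/2$. The other shell may be empty or may reach $k=0$. If $\rho t$ denotes the distance in $\epsilon$ from the lower end of a shell, then $\epsilon\gtrsim t$. This is trivial when $\rho\asymp1$, while for small $\rho$ both shells have $\epsilon\approx1$.

As in Ref. [5], we split the pairing vertex into intraband and interband parts, $\tau_\parallel=\sum_jP_j\tau_xP_j$ and $\tau_\perp=\tau_x-\tau_\parallel$. Direct multiplication shows that $\tau_z,\tau_\parallel,\tau_\perp$ anticommute, with $\tau_\parallel^2=\theta_k^2$ and $\tau_\perp^2=1-\theta_k^2$. The overlap $m_j(\mathbf k,\mathbf k')=\mathrm{tr}[P_j(\mathbf k')\tau_xP_j(\mathbf k)\tau_x]$ is symmetric and nonnegative, and on shell $j$ it obeys

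$$
m_j(\mathbf k,\mathbf k)=2\theta_k^2,\qquad m_j(\mathbf k,\mathbf k')\lesssim\theta^2 .\tag{7}
$$

The second bound holds because $P_j=(1+j\sigma_z\tau_z)/2+O(\theta)$ and $\tau_x$ anticommutes with $\sigma_z\tau_z$.

We next factorize the uniform problem by a Feshbach-Schur elimination. For now $\Delta_0=\sqrt s$ is any number in $(0,c_1\rho]$, with $c_1$ small. In the band basis, $D_0=\omega+iH[\Delta_0]$ has diagonal blocks $D_j=\omega+i\xi_j\tau_z+i\Delta_0\tau_\parallel$ and off-diagonal blocks $i\Delta_0\tau_\perp$. On shell $j$ the anticommutation relations give

$$
D_j+s\,\tau_\perp D_{-j}^{-1}\tau_\perp=(1+z)\left(\omega+i\tilde\xi_j\tau_z+i\Delta_0\tau_\parallel\right),\tag{8}
$$

where

$$
z=\frac{s(1-\theta_k^2)}{\beta^2},\qquad \beta^2=\omega^2+\xi_{-j}^2+\theta_k^2s,\qquad\tilde\xi_j=\frac{\xi_j+z\xi_{-j}}{1+z}.
$$

The right side of Eq. (8) is a multiple of a unitary matrix, as it would be without a field.

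Fix a smooth function $0\le\chi\le1$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\chi_j=\chi(\xi_j/\kappa\rho)\chi(\omega/\kappa\rho)$ and $\Pi_j=\chi_jP_j$. We call the set $|\xi_j|,\omega\le\kappa\rho/2$ the core of shell $j$. Define

$$
\begin{aligned}
T_0&=\omega+iH_0+i\sum_j\Pi_j\left[(\tilde\xi_j-\xi_j)\tau_z+\Delta_0\tau_x\right]\Pi_j ,\\
R_0&=1-i\Delta_0\sum_j\chi_jD_{-j}^{-1}\tau_\perp P_j,\qquad L_0=T_0(D_0R_0)^{-1}.
\end{aligned}\tag{9}
$$

The matrix $n=(T_0^\dagger T_0)^{-1/2}$ is even and commutes with $T_0$. Explicitly, $n=\sum_jn_jP_j$ with

$$
n_j=(\omega^2+\zeta_j^2+\chi_j^4\theta_k^2s)^{-1/2},\qquad \zeta_j=\xi_j+\chi_j^2(\tilde\xi_j-\xi_j).
$$

Thus $n^{1/2}L_0D_0R_0n^{1/2}$ is unitary. Since $\zeta_j-\xi_j=O(s/\rho)$, with $\epsilon$-derivative $O(s/\rho^2)$, fact (ii) also holds for $\zeta_j$.

To measure smoothness, put $\gamma=\rho+\omega$, $w=\gamma+|\xi|$ and $\ell=\min(\gamma,\sqrt\gamma)$. We write $a\in S^p$ if the $\mathbf k$-derivatives of $a$ of order $i\le2$ are $O(w^p\ell^{-i})$. Then $H_0,T_0\in S^1$, and

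$$
L_0-1,\ R_0-1\in\Delta_0S^{-1}.\tag{10}
$$

For $R_0$ this follows from (i). Outside the cores $D_0^{-1}\in S^{-1}$ and $T_0-D_0R_0\in\Delta_0S^0$, which gives the claim for $L_0$ there. Inside a core, $D_0R_0$ is block triangular with diagonal blocks (8) and $D_{-j}$. The nonzero blocks of $L_0$ are then

$$
(1+z)^{-1},\qquad(\omega+i\xi_{-j}\tau_z)D_{-j}^{-1},\qquad-i\Delta_0(1+z)^{-1}\tau_\perp D_{-j}^{-1},
$$

so Eq. (10) holds there too.

All singular behavior is thus contained in $\nu_j=\chi_jn_j$. With $N_j=\nu_jP_j$, the remainder $n^{\rm r}=n-N_+-N_-$ belongs to $S^{-1}$. Every matrix function introduced so far satisfies $a(-\mathbf k)=\sigma_za(\mathbf k)\sigma_z$.

We now collect the integrals that we need. Put $E_g=\theta\Delta_0$, $\lambda=\ln(\rho/E_g)$ and $J(\omega)=\int_k|n|^2$, where $|n|$ is the matrix norm. By (ii), $\nu_j\lesssim(\omega+|\epsilon-\epsilon_j|)^{-1}$ for some $\epsilon_j(\omega)$ in the shell. This gives the first two of the bounds

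$$
\int d\omega\int_k\nu_j\lesssim\rho,\qquad J\lesssim\frac1\omega,\qquad\int_0^\rho J\,d\omega\lesssim\lambda .\tag{11}
$$

For the third we use $J\lesssim1/\omega$ when $\omega>E_g^2/\rho$. At lower frequencies, (i) and (iii) give $n_j^{-2}\gtrsim\omega^2+E_g^2t$ in the cores. Hence $J\lesssim1/\rho+(\rho/E_g^2)\ln(1+E_g^2/\omega^2)$, whose integral over that range is $O(\lambda)$.

For any two shells we also have

$$
\int d\omega\int_k\nu_i(\mathbf k)\,\nu_j(\mathbf k+\mathbf q)\lesssim1+\ln_+(\rho/q),\tag{12}
$$

where $\ln_+=\max(\ln,0)$. To see this, split the integral at $\omega_q=\min(q^2/\rho,\rho)$. Above $\omega_q$, the Schwarz inequality bounds the $\mathbf k$ integral by $C/\omega$. Below it, use $\nu_j(\mathbf k+\mathbf q)\lesssim\omega^{-2/3}|\epsilon_{\mathbf k+\mathbf q}-\epsilon_j|^{-1/3}$, whose angular average is $O(\omega^{-2/3}(kq)^{-1/3})$. By (iii), $\int d\epsilon\,\epsilon^{-1/6}\nu_i\lesssim(\rho/\omega)^{1/6}$. This range therefore contributes at most $C(\rho\,\omega_q)^{1/6}q^{-1/3}\lesssim1$.

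These bounds control both the gap equation and the pair kernel. For even matrix functions, let

$$
\mathcal K(a,b;q)=\int_k\mathrm{tr}[a(\mathbf k+\mathbf q)\tau_xb(\mathbf k)\tau_x].
$$

This is symmetric in $a,b$ and even in $\mathbf q$. Put

$$
K_0(q)=\mathcal K(n,n;q),\qquad \bar K=\int_k\frac{4}{\omega^2+\xi^2+\rho^2},\qquad I=2\sum_j\iint_{\text{core }j}\theta_k^2n_j^2 ,
$$

where the last integral is over $\omega$ and $\mathbf k$. Equation (11) gives $I\lesssim\theta^2\lambda$, and the shell $j=-$ alone gives $I\gtrsim\theta^2(\lambda-C)$.

Outside the cores, the integrands of $\Phi'_\omega(s)$ and $K_0(0)$ both differ from that of $\bar K$ by $O(\rho(1+k)/w^3)$. This error integrates to $O(1)$. Inside core $j$, both integrands equal $2\theta_k^2n_j^2+O(n_j/\rho)$. For $K_0(0)$ this follows from Eq. (7). For $\Phi'_\omega$ it follows by differentiating $|\det D_0|=\beta^2(1+z)^2n_j^{-2}$ and using $\partial_s\tilde\xi_j=O(1/\rho)$. Consequently

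$$
\int d\omega\,[\Phi'_\omega(s)-\bar K]=I+O(1),\qquad\int d\omega\,[K_0(0)-\bar K]=I+O(1).\tag{13}
$$

An elementary integration gives

$$
\int_0^\infty d\omega\left[\bar K-\int_k\frac4{\omega^2+(\epsilon+E_b/2)^2}\right]=\ln\frac{E_b}{\sqrt{\mu^2+\rho^2}-\mu}=-\Lambda+O(1).
$$

Therefore $4\pi\,\partial\Omega/\partial s=\Lambda-I+O(1)$. For large $\Lambda$ this is positive at $\Delta_0=c_1\rho$, where $I\lesssim1$, and it tends to $-\infty$ as $\Delta_0\to0$. From now on $\Delta_0$ is any root in this interval. Then $I\asymp\theta^2\lambda\asymp\Lambda$, which is the last statement of the theorem.

We choose the intermediate scale $\eta=\rho/\lambda$. Since $\lambda\gtrsim\Lambda/\theta^2$, we have $\Delta_0\ll\eta\ll\rho$. By Eq. (11),

$$
\int_0^\infty d\omega\,\frac\eta\ell\,J\lesssim1 .\tag{14}
$$

To bound $K_0(q)$ for $q>\eta$, insert $n=n^{\rm r}+N_++N_-$ and treat the terms separately. The Schwarz inequality gives $\int d\omega\,[\mathcal K(n^{\rm r},n^{\rm r};q)-\bar K]\le C$. Equation (11) bounds the terms $\mathcal K(n^{\rm r},N_j;q)$. The term $\mathcal K(N_+,N_-;q)$ vanishes unless $q\gtrsim\rho$, and is then bounded by Eq. (12). Thus, for every $q$,

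$$
\int d\omega\,\mathcal K(n-N_j,N_j;q)\lesssim1 .\tag{15}
$$

By Eqs. (7) and (12), the intraband terms contribute at most $C\theta^2(1+\ln\lambda)\lesssim1+\ln\Lambda$. With Eq. (13) we obtain

$$
\int d\omega\,[K_0(q)-K_0(0)]\le-I/2\qquad(q>\eta).\tag{16}
$$

For $q\le\eta$ we need $K_0$ together with $K_1=\sum_j\mathcal K(N_j,N_j)$ and $K_2=\sum_j\mathcal K(\chi_jN_j,\chi_jN_j)$. All three satisfy

$$
\begin{gathered}
K_i(q)=K_i(0)-G(q)+O(Jq^2/\ell^2),\\
G(q)=\frac12\sum_j\int_km_j(\mathbf k,\mathbf k+\mathbf q)\,[\nu_j(\mathbf k+\mathbf q)-\nu_j(\mathbf k)]^2 .
\end{gathered}\tag{17}
$$

For $K_1$, write $2\nu\nu'=\nu^2+\nu'^2-(\nu-\nu')^2$ and expand the smooth function $m_j$ to second order. The linear term cancels between $\pm\mathbf q$. The differences $K_0-K_1$ and $K_2-K_1$ consist of terms in which one factor lies in $S^{-1}$, and we expand that factor in the same way. No derivative of $\nu_j$ is needed, which is why the estimates remain valid where the gap closes.

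We are ready to consider an arbitrary competitor. Let $\Delta_>$ equal $\Delta$ where $|\Delta|>\eta$ and vanish elsewhere. Let $F$ be the Fourier multiplier $\chi(q/\eta)$. Split

$$
\Delta=\phi+\psi,\qquad\phi=F(\Delta-\Delta_>),\qquad\psi=(1-F)\Delta+F\Delta_> .
$$

Then $|\phi|\lesssim\eta$, and $\phi_q=0$ for $q>\eta$. With $u=|\Delta|^2-s$ and $v=|\phi|^2-s$, we have

$$
\mathcal N_1\equiv\|\psi\|^2+\frac{\|\nabla\phi\|^2+\|v\|^2}{\eta^2}\ \lesssim\ \mathcal N\equiv\sum_q\min\!\left(\frac{q^2}{\eta^2},1\right)|\Delta_q|^2+\left\langle\min\!\left(\frac{u^2}{\eta^2},|u|\right)\right\rangle .\tag{18}
$$

Indeed, $\|\Delta_>\|^2\lesssim\mathcal N$, which controls $\psi$ and $\nabla\phi$. Where $|\Delta|\le\eta$ we have $|u|\le\eta^2$ and $|v|\lesssim|u|+\eta|\psi|$. Elsewhere $v^2\lesssim\eta^2|\Delta_>|^2$.

By Eq. (10), $L_0$ has a triangular factorization in Nambu space,

$$
L_0=(1+l_+\Delta_0\tau_+)\,L^{\rm e}\,(1+l_-\Delta_0\tau_-),
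$$

where $l_\pm\in S^{-1}$ are spin matrices and $L^{\rm e}$ is even. We define the operator $L$ by replacing $\Delta_0\tau_+$ with $\phi\tau_+$ and $\Delta_0\tau_-$ with $\phi^*\tau_-$. We define $R$ from $R_0$ in the same way. Their determinants do not depend on $\phi$. Let

$$
M=n^{1/2}L\,(\omega+iH[\Delta])\,R\,n^{1/2},\qquad|M|=(M^\dagger M)^{1/2}.
$$

The scalar inequality $\ln y\le y-1-(\sqrt y-1)^2$ gives

$$
\Phi_\omega[\Delta]\le\text{const}+\mathrm{Tr}(M^\dagger M-1)-\big\||M|-1\big\|^2 ,\tag{19}
$$

with equality when $\phi=\Delta_0$ and $\psi=0$. This inequality plays the role that the relative entropy plays in Ref. [7].

Evaluating Eq. (19) requires a gradient expansion of operator products $W=a_d\hat\phi\,a_{d-1}\cdots\hat\phi\,a_0$ of bounded degree $d$. Here the $a_i$ are even matrix functions of momentum with the $\mathbf k\to-\mathbf k$ symmetry noted above. The operator $W$ maps $e^{i\mathbf k\cdot\mathbf x}$ to $e^{i\mathbf k\cdot\mathbf x}W(\mathbf k,\mathbf x)$, where $W(\mathbf k,\mathbf x)$ is computed with $a_i(\mathbf k+\mathbf p)$ and $\mathbf p=-i\nabla$. Only $p\lesssim\eta\ll\ell$ occurs. Let $W^0$ be the pointwise product obtained by setting $\mathbf p=0$. If each $a_i$ is normalized to satisfy the $S^0$ bounds near $\mathbf k$, then

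$$
\begin{gathered}
|W|\lesssim\eta^d,\qquad\|W-W^0\|\lesssim\eta^{d-1}\|\nabla\phi\|/\ell,\\
\langle W-W^0\rangle=W^1+O(\eta^{d-2}\|\nabla\phi\|^2/\ell^2).
\end{gathered}\tag{20}
$$

The term $W^1$ drops out of the trace after integration over $\mathbf k$ against any matrix function with the same symmetry.

The first bound holds because a twice differentiable multiplier, cut off at $p\sim\eta$, is a convolution whose kernel has bounded $L^1$ norm. For the others, write $a_i(\mathbf k+\mathbf p)=a_i(\mathbf k)+\tilde a_i$, where $\tilde a_i=\mathbf p\cdot\nabla a_i+O(p^2/\ell^2)$, and multiply out. In each term the rightmost $\tilde a_i$ acts on a pointwise product of fields and produces a factor $\|\nabla\phi\|/\ell$. In the spatial average, the leftmost $\tilde a_i$ can be moved onto the pointwise product to its left. Terms with at least two factors $\tilde a_i$ are therefore of second order, as is the $O(p^2)$ part of the terms with one. What remains is $W^1$, which contains a single $\nabla a_i$ and so is odd under the symmetry.

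Let $T^{\rm e}$ be the even part of $T_0$, and put $T=T^{\rm e}+i\sum_j\Pi_j\hat\phi\Pi_j$. Then

$$
\begin{gathered}
L(\omega+iH[\Delta])R=T+i\hat\psi+V,\\
V=\{L(\omega+iH[\phi])R-T\}+i\{L\hat\psi R-\hat\psi\}.
\end{gathered}
$$

The first brace is a sum of products of degree $d\le5$ with coefficients of size $w^{1-d}$. Its pointwise part vanishes wherever $|\phi|^2=s$, by Eq. (9) and gauge covariance, and so it is $O(|v|/\gamma)$. The second brace equals $(L-1)\hat\psi R+\hat\psi(R-1)$, and $L-1$ and $R-1$ are $O(\eta/\gamma)$. Equation (20), applied to $V$ and its adjoint, gives

$$
\big\|V|n|\big\|^2+\big\||n|V\big\|^2\lesssim(\eta/\ell)^2J\,\mathcal N_1 .\tag{21}
$$

With the inner product $(A,B)=\mathrm{Tr}(nA^\dagger nB)$, the trace in Eq. (19) equals, up to a constant,

$$
\begin{aligned}
&\sum_q\left[K_0(q)|\psi_q|^2+2K_1(q)\,\mathrm{Re}\,\psi_q^*\phi_q+K_2(q)|\phi_q|^2\right]\\
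&\qquad+2\,\mathrm{Re}(T,V)+2\,\mathrm{Re}(i\hat\psi,V)+(V,V).
\end{aligned}\tag{22}
$$

We use Eq. (17) in the sum, where the three terms containing $G$ combine into $-G(q)|\Delta_q|^2$. The last two terms of Eq. (22) are $O(\eta J\mathcal N_1/\ell)$ by Eq. (21). To treat $(T,V)$, write

$$
nT^\dagger n=n^2T^{{\rm e}\dagger}-i\sum_j\nu_j^2P_j\hat\phi P_j-i\sum_j\nu_jP_j[\hat\phi,\nu_j]P_j .
$$

The commutators obey $\sum_j\|P_j[\hat\phi,\nu_j]P_j\|^2=2\sum_qG(q)|\phi_q|^2$, and $G\lesssim J$. By the Schwarz inequality and Eq. (21), their contribution is at most

$$
\tfrac12\sum_{q\le\eta}G(q)|\Delta_q|^2+C\eta J\mathcal N_1/\ell .
$$

The other contributions to $(T,V)$ are traces of products of even total degree $d$, multiplied on the left by $n^2T^{{\rm e}\dagger}$ or $\nu_j^2$. Those with $d=0$ are constants. The rest have total weight $O(|n|^2\gamma^{2-d})$.

If such a product contains only $\phi$, the last estimate in Eq. (20) reduces it to a multiple of $\langle|\phi|^d\rangle$. If it contains one factor $\psi$, we apply the first two estimates on either side of that factor. This reduces it to multiples of $\langle|\phi|^{d-2}\phi^*\psi\rangle$ and its conjugate. We then expand $|\phi|^d$ to first order in $v$, and replace $|\phi|^{d-2}$ by its value at $v=0$. All errors in these steps are $O(\eta J\mathcal N_1/\ell)$.

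Collecting terms, we find

$$
\begin{aligned}
\Phi_\omega[\Delta]\le{}&B_0+B_1\langle v\rangle+\mathrm{Re}\,B_2\langle\phi^*\psi\rangle+K_0(0)\|\psi\|^2+C\frac\eta\ell J\mathcal N_1\\
&-\frac12\sum_{q\le\eta}G(q)|\Delta_q|^2+\sum_{q>\eta}[K_0(q)-K_0(0)]|\Delta_q|^2-\big\||M|-1\big\|^2 ,
\end{aligned}\tag{23}
$$

where the $B_i$ do not depend on the fields.

The derivation of Eq. (23) used only that $|\phi|\lesssim\eta$ and that $\phi_q=0$ for $q>\eta$. It therefore holds for independent constants $\phi$ and $\psi$, and it is an equality at $(\phi,\psi)=(\Delta_0,0)$. Matching values and first derivatives at that point gives

$$
B_0=\Phi_\omega(s),\qquad B_1=\Phi'_\omega(s),\qquad B_2=2\Phi_\omega'(s).
$$

The first four terms of Eq. (23) thus equal $\Phi_\omega(s)+\Phi'_\omega(s)\langle u\rangle+[K_0(0)-\Phi_\omega'(s)]\|\psi\|^2$.

We insert this into Eq. (2). The term linear in $\langle u\rangle$ cancels by the gap equation. Equations (13), (14), (16) and (18) then yield

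$$
\begin{aligned}
4\pi(\Omega[\Delta]-\Omega[\Delta_0])\ge{}&\int d\omega\left[\frac12\sum_{q\le\eta}G(q)|\Delta_q|^2+\big\||M|-1\big\|^2\right]\\
&+\frac I2\sum_{q>\eta}|\Delta_q|^2-C\mathcal N .
\end{aligned}\tag{24}
$$

It remains to show that the positive terms exceed $C\mathcal N$. For this we keep only the shell $j=-$ and the frequency window $E_g\le\omega\le\theta\eta$. In this window $n_-\asymp1/\omega$ whenever $|\zeta_-|\le2\omega$.

Consider first $G(q)$ for $q\le\eta$. Take the momenta with $\omega\le\zeta_-\le2\omega$ that make an angle of at most $\pi/3$ with $\mathbf q$. They have measure $\asymp\omega$, and $m_-(\mathbf k,\mathbf k+\mathbf q)\gtrsim\theta^2$ for them. Passing from $\mathbf k$ to $\mathbf k+\mathbf q$ raises $\zeta_-$ by an amount $\asymp q$ and does not lower $\theta_k$. Hence $\nu_-$ drops by at least $c\min(q/\omega,1)/\omega$, and

$$
G(q)\gtrsim\frac{\theta^2}\omega\min\!\left(\frac{q^2}{\omega^2},1\right).\tag{25}
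$$

The term $\||M|-1\|^2$ controls the amplitude, as a coherent-state argument in the spirit of Ref. [10] shows. Let $b=\chi(\zeta_-/\omega)P_-$, which is supported in the core and has $\|b\|^2\asymp\omega$. Apply $b$ to a position eigenstate $|\mathbf x\rangle$, and include a sum over the four internal states in the norm. Since $b\le1$,

$$
\big\||M|-1\big\|^2\ge\big\|(|M|-1)b\big\|^2\ge\Big\langle\big(\|Mb|\mathbf x\rangle\|-\|b\|\big)^2\Big\rangle .\tag{26}
$$

Put $M_1=n^{1/2}(T^{\rm e}+i\Pi_-\hat\Delta\Pi_-)n^{1/2}$. Then

$$
(M-M_1)b=n^{1/2}\left[i(1-\Pi_-)\hat\psi+V\right]n^{1/2}b .
$$

By Eqs. (14), (15), (18) and (21), $\int d\omega\,\|(M-M_1)b\|^2\lesssim\mathcal N$.

The odd part of $M_1b$ carries momentum $\mathbf k$ to $\mathbf k'=\mathbf k\pm\mathbf q$. Its amplitude is the Fourier coefficient of $\Delta$ or $\Delta^*$ times

$$
f(\mathbf k',\mathbf k)=i\chi_-(\mathbf k')\sqrt{n_-(\mathbf k')n_-(\mathbf k)}\;P_-(\mathbf k')\tau_\pm b(\mathbf k).
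$$

Let $A$ be the operator obtained from $M_1b$ by replacing $f(\mathbf k',\mathbf k)$ with $f(\mathbf k',\mathbf k')$. By Eq. (7), $f$ is $O(\theta/\omega)$. For $q\le\omega$ its gradient in $\mathbf k$ is $O(\theta/\omega^2)$. At fixed $\mathbf q$, both amplitudes are supported on sets of measure $O(\omega)$. Hence

$$
\|M_1b-A\|^2\lesssim\frac{\theta^2}\omega\sum_q\min\!\left(\frac{q^2}{\omega^2},1\right)|\Delta_q|^2 .\tag{27}
$$

In $A$ the field stands to the right of all functions of momentum, so $A|\mathbf x\rangle$ involves only the local value $\Delta(\mathbf x)$:

$$
\|A|\mathbf x\rangle\|^2=\int_k\mathrm{tr}\,b^2\,n_-^2\left(\omega^2+\zeta_-^2+\theta_k^2|\Delta(\mathbf x)|^2\right)=\|b\|^2+B\,u(\mathbf x),
$$

with $B\asymp\theta^2/\omega$. It follows that

$$
\big(\|A|\mathbf x\rangle\|-\|b\|\big)^2\gtrsim\frac{\theta^2}\omega\min\!\left(\frac{\theta^2u^2}{\omega^2},|u|\right).\tag{28}
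$$

By the triangle inequality, the right side of Eq. (26) is at least half the spatial average of the left side of Eq. (28), minus $\|Mb-A\|^2$.

In Eq. (24) we retain only a small fixed fraction of $\||M|-1\|^2$. The error (27) is then absorbed by Eq. (25) for $q\le\eta$. For $q>\eta$ it is absorbed by the term containing $I$, since $\theta^2\int d\omega/\omega\le\theta^2\lambda\lesssim I$ over the window. We arrive at

$$
\begin{aligned}
\Omega[\Delta]-\Omega[\Delta_0]\ge{}&c\,\theta^2\int_{E_g}^{\theta\eta}\frac{d\omega}\omega\Bigg\{\sum_q\min\!\left(\frac{q^2}{\omega^2},1\right)|\Delta_q|^2\\
&\qquad+\left\langle\min\!\left(\frac{\theta^2u^2}{\omega^2},|u|\right)\right\rangle\Bigg\}-C\mathcal N .
\end{aligned}\tag{29}
$$

Throughout the window the expression in braces is at least $\mathcal N$. The logarithmic length of the window is $\lambda-\ln\lambda-\ln(1/\theta)\ge\lambda/2$. The positive term is therefore at least $c\Lambda\mathcal N$, and half of it absorbs $C\mathcal N$ once $\Lambda\ge\Lambda_\delta$. In the other half we keep only $E_g\le\omega\le2E_g$ and use $\min(u^2/s,|u|)\ge(|\Delta|-\Delta_0)^2$. This gives Eq. (6) and completes the proof.

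The theorem has a simple consequence for the phase diagram. Since $\rho^2/E_F\ge\alpha^2$, the choice $\delta=1$ provides an absolute constant $c_0>0$ such that the conditions

$$
E_b\le c_0\,\alpha^2,\qquad\mu\ge\alpha^2\tag{30}
$$

make the ground state uniform and paired for every $h\ge0$. Its excitation spectrum is gapped except where $h^2=\mu^2+\Delta_0^2$. For $h^2>\mu^2+\Delta_0^2$ it is the Majorana-carrying phase of Ref. [2]. That phase is thus the global mean-field ground state, with no assumption about the spatial form of the order parameter.

We can also determine what an in-situ density measurement should show. The second derivatives of $E_++E_-$ with respect to $\Delta,\mu,h$ are bounded by a multiple of $1/E_-$. Since $E_+E_-\ge2\alpha k\Delta$, this is integrable at $k=0$ even where the gap closes. The uniform potential is therefore twice continuously differentiable for $\Delta>0$, and Eq. (6) makes its minimum nondegenerate.

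By the implicit function theorem, $\Delta_0$, the density and the magnetization are continuously differentiable in the interior of the region (5). They are analytic away from $h^2=\mu^2+\Delta_0^2$. In this region the conventional superfluid and the $p_x\pm ip_y$ mixture of Ref. [3] are joined by a crossover. Within the local density approximation, the part of a trapped cloud that satisfies Eq. (5) shows neither a jump nor a kink in its density profile. The absence of a kink was found for the uniform ansatz in Ref. [5], and we see that it survives the unrestricted minimization.

A lower bound on $\Lambda$ cannot be dispensed with. At $\alpha=0$ and $\mu E_b+E_b^2/4<h^2<2\mu E_b-E_b^2$, the best uniform state is normal, while a plane-wave pairing field has strictly lower energy [11]. Both energies are continuous in $\alpha$. At $\mu=10E_b$ and $h=4E_b$, for example, no uniform state is a ground state for small $\alpha>0$, although $\Lambda\approx\ln(8/7)$ is positive.

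We have not evaluated $\Lambda_\delta$. The theorem therefore does not certify the first-order boundaries plotted in Ref. [3], where $\Lambda$ is of order one or smaller. It also concerns the zero-temperature mean-field functional only, and makes no statement about fluctuations beyond it.

In summary, we have solved the unrestricted periodic mean-field problem for the polarized 2D Rashba gas when the band splitting is large compared with the bare gap. The ground state is unique up to a phase, uniform and superfluid on both sides of the topological transition, and every competing pairing field costs at least the energy in Eq. (6).

---

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] C. Zhang, S. Tewari, R. M. Lutchyn, and S. Das Sarma, Phys. Rev. Lett. **101**, 160401 (2008); M. Sato, Y. Takahashi, and S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009); J. D. Sau *et al.*, Phys. Rev. Lett. **104**, 040502 (2010).

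[3] J.-N. Zhang, Y.-H. Chan, and L.-M. Duan, arXiv:1110.2241.

[4] J. Zhou, W. Zhang, and W. Yi, arXiv:1110.2285; X. Yang and S. Wan, arXiv:1111.4277.

[5] L. He and X.-G. Huang, arXiv:1207.5685 and arXiv:1207.2810.

[6] W. Zhang and W. Yi, arXiv:1307.2439; M. Iskin, arXiv:1206.1240.

[7] R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); C. Hainzl and R. Seiringer, arXiv:1511.01995; A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss, Ann. Henri Poincaré **19**, 1507 (2018).

[8] A. Freiji, C. Hainzl, and R. Seiringer, J. Math. Phys. **53**, 012101 (2012); M. Lemm and B. Roos, arXiv:2610.38961.

[9] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 9.

[10] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[11] L. He and P. Zhuang, arXiv:0801.3127; D. E. Sheehy, arXiv:1407.8021.
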